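\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title{Who and How, without Differentiating Rents\\[4pt]
\large An Elementary Proof for Adverse Selection and Flexible Moral Hazard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the characterization of incentive compatibility under adverse selection and flexible moral hazard due to Castro-Pires, Kattwinkel and Knoepfle. The existing proof imports a first-order characterization of obedience and the Milgrom--Segal envelope theorem, which rests on Lebesgue's differentiation theory. Ours needs no differentiability of any value function and uses nothing deeper than Fatou's lemma. Its main step bounds the growth of information rents from both sides and observes that the two bounds add up to an identity. Applied to the whole menu and to each contract on its own, this step delivers the envelope and generalized integral monotonicity conditions.

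\medskip
\noindent\textbf{JEL}: D82, D86
\end{abstract}

\section{Introduction}

An agent who knows his own productivity and acts unobserved can deviate twice: he can take a contract meant for someone else and then adapt his behavior to it. \citet[henceforth CKK]{CKK} determine exactly which mechanisms withstand such deviations when the agent may choose any distribution of output. Their main theorem equates incentive compatibility with four conditions: an envelope formula, obedience on path, obedience off path, and generalized integral monotonicity.

This paper proves that theorem from first principles in about a page. CKK's argument draws on Theorem~2 of \citet{MS} and on Lemma~1 and Proposition~2 of \citet[henceforth GRS]{GRS}. Its depth lies in the first of these. To obtain the envelope formula, one shows that indirect utility is absolutely continuous, invokes Lebesgue's theorem that such a function is differentiable almost everywhere and is the integral of its derivative, and then identifies the derivative. We show that this passage through differentiation theory is unnecessary.

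The first step replaces it with a direct calculation. Each type can be imitated from above and from below, so the growth of rents is bounded on both sides. Add the rent to, and subtract it from, the integral of the largest possible rate of change of cost. Both resulting functions are nondecreasing, and Fatou's lemma gives one inequality for each. The sum of the two inequalities is an identity, so each is an equality, and that equality is the envelope formula. Absolute continuity of rents and measurability of the integrand come out as conclusions.

The second step handles both obedience conditions at once. Each says that a concave function on $[0,1]$ does not slope upward at $0$.

The third step deals with double deviations. Offering one fixed contract to all types and recommending a best response to each is itself a truthful mechanism. The first step therefore gives the value of every misreport. Subtracting this value from the truthful payoff leaves the integral in CKK's fourth condition.

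\paragraph{Related literature.}
The theorem is CKK's, and so is the idea of extending the recommendations of \citet{Myerson} to histories after a misreport. We know of no proof other than theirs. Our last subtraction is also the last step of their proof, and it is familiar from work on integral monotonicity \citep{Rochet,CE,PST}. Our obedience argument is the usual first-order test for concave maximization, which GRS brought to flexible moral hazard. \citet{BKM} treat double deviations with finitely many actions through a different condition, nested cyclical monotonicity.

Our contribution is the proof of the first step, together with the resulting elementary route to the theorem. The closest antecedent is \citet{Sinander}, who links the envelope formula to imitation payoffs averaged over types. \citet{Liu} shows that those averages can be undefined for a nonmeasurable choice rule. He recovers Sinander's identity by dominated convergence when the chosen payoff profiles vary measurably and share a Lipschitz constant. CKK's assumptions impose neither restriction, and we avoid both by averaging only the increments of two monotone functions. The devices we use for this are classical \citep[Chapters 4 and 5]{Royden}. One is the telescoping of difference quotients of a monotone function. The other is adding and subtracting a dominating function, as in the derivation of dominated convergence from Fatou's lemma. For related mean value inequalities, see \citet{Godefroy}.

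\paragraph{Roadmap.}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:bench} gives one lemma for each friction, and Section~\ref{sec:joint} states the theorem. Section~\ref{sec:disc} comments on the assumptions. Appendix~\ref{app} contains the complete proof.

\section{Model}\label{sec:model}

\paragraph{Environment.}
We work in CKK's setting. Outputs lie in a nonempty compact set $X\subset\R$, and $\Delta(X)$ denotes the Borel probability measures on $X$. Types lie in $\Theta=[\underline\theta,\overline\theta]$. Type $\theta$ pays $C(\theta,\mu)\ge0$ to generate the distribution $\mu\in\Delta(X)$. The cost is bounded, and it is convex and weak$^*$-continuous in $\mu$. Utility from money, $u\colon\R\to\R$, is continuous, concave and strictly increasing.

A \emph{G\^ateaux derivative} of $C(\theta,\cdot)$ at $\mu$ is a continuous function $c_\mu(\theta,\cdot)$ on $X$ with
\[
\lim_{\varepsilon\downarrow0}\frac{C(\theta,(1-\varepsilon)\mu+\varepsilon\nu)-C(\theta,\mu)}{\varepsilon}
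=\int_X c_\mu(\theta,x)\,(\nu-\mu)(\de x)\qquad\text{for all }\nu\in\Delta(X).
\]

\begin{assumption}\label{A1}
If $g\colon X\to\R$ is bounded and measurable and $\mu$ maximizes $\int g\de\nu-C(\theta,\nu)$ over $\nu\in\Delta(X)$, then $c_\mu(\theta,\cdot)$ exists.
\end{assumption}

\begin{assumption}\label{A2}
For each $\mu$, the cost has a continuous derivative $C'(\cdot,\mu)$ with respect to the type. A single integrable function $\bar b$ on $\Theta$ satisfies $|C'(\cdot,\mu)|\le\bar b$ almost everywhere, for every $\mu$.
\end{assumption}

\paragraph{Contracts.}
A contract is a bounded measurable function $w\colon X\to\R$. It may also have to respect limited liability bounds, which play no part in the proof. The agent's payoff is
\[
U(\theta,w,\mu)=\int_X u\circ w\de\mu-C(\theta,\mu),
\]
and a \emph{best response} of $\theta$ to $w$ is a maximizer of $U(\theta,w,\cdot)$. A mechanism $\{w_\theta,\mu_\theta\}_{\theta\in\Theta}$ assigns a contract and a recommended distribution to each report. We do not require it to be measurable in the report. Its indirect utility is $V(\theta)=U(\theta,w_\theta,\mu_\theta)$.

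\section{Benchmarks: one friction at a time}\label{sec:bench}

\subsection{Pure Adverse Selection}

Call a mechanism \emph{truthful} if no type gains by taking over another type's contract and distribution:
\begin{equation}\label{TT}
V(\theta)\ge U(\theta,w_{\hat\theta},\mu_{\hat\theta})\qquad\text{for all }\theta,\hat\theta\in\Theta.\tag{TT}
\end{equation}

\begin{lemma}\label{L1}
In a truthful mechanism, $t\mapsto C'(t,\mu_t)$ is Lebesgue integrable and
\[
V(\theta)=V(\hat\theta)-\int_{\hat\theta}^{\theta}C'(t,\mu_t)\de t\qquad\text{for all }\theta,\hat\theta\in\Theta.
\]
In particular, $V$ is absolutely continuous.
\end{lemma}

The conclusion is that of \citet{MS}. To see why it holds, write $p(t)=-C'(t,\mu_t)$. Since type $t+h$ can imitate $t$, rents grow at rate at least $p(t)$ just above $t$. Since type $t-h$ can imitate $t$, they grow at rate at most $p(t)$ just below $t$. Averaged over an interval of types, forward and backward increments measure the same total growth, so the two bounds must meet.

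\subsection{Pure Flexible Moral Hazard}

For a given type and contract, a distribution is optimal exactly when it concentrates on the outputs with the highest reward net of marginal cost, as in GRS.

\begin{lemma}\label{L2}
Fix $\theta$, $w$ and $\mu$, and put $k=u\circ w-c_\mu(\theta,\cdot)$ whenever the derivative exists. The following are equivalent:
\begin{enumerate}
\item[(a)] $\mu$ is a best response of $\theta$ to $w$;
\item[(b)] the derivative exists, and $\int k\de\nu\le\int k\de\mu$ for all $\nu\in\Delta(X)$;
\item[(c)] the derivative exists, and $k\le\int k\de\mu$ on $X$, with equality $\mu$-almost surely.
\end{enumerate}
\end{lemma}

\section{Characterization with both frictions}\label{sec:joint}

When type and action are both hidden, a mechanism is \emph{incentive compatible} if
\begin{equation}\label{IC}
V(\theta)\ge U(\theta,w_{\hat\theta},\nu)\qquad\text{for all }\theta,\hat\theta\in\Theta\text{ and }\nu\in\Delta(X).\tag{IC}
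\end{equation}
An \emph{extended recommendation schedule} for the mechanism is a family $\{\mu_{\theta,\hat\theta}\}_{(\theta,\hat\theta)\in\Theta^2}$ in $\Delta(X)$ with $\mu_{\theta,\theta}=\mu_\theta$. The entry $\mu_{\theta,\hat\theta}$ is the action intended for type $\theta$ after report $\hat\theta$.

\begin{assumption}\label{A3}
Every type has a best response to every contract that the mechanism offers.
\end{assumption}

CKK assume this for all feasible contracts, so their assumption implies ours. In the theorem, a condition that mentions a derivative or an integral includes the assertion that it exists.

\begin{theorem}[CKK, Theorem 1]\label{T}
Under Assumptions~\ref{A1}--\ref{A3}, a mechanism satisfies \eqref{IC} if and only if $V$ is absolutely continuous and, for some extended recommendation schedule, the following hold at every $\theta\in\Theta$.
\begin{enumerate}
\item \textbf{Envelope:}
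\[
V(\theta)=V(\underline\theta)-\int_{\underline\theta}^{\theta}C'(t,\mu_t)\de t.
\]
\item \textbf{On-path Obedience:} for all $x\in X$, with equality for $\mu_\theta$-almost all $x$,
\[
u\circ w_\theta(x)\le c_{\mu_\theta}(\theta,x)+V(\theta)+C(\theta,\mu_\theta)-\int_X c_{\mu_\theta}(\theta,y)\,\mu_\theta(\de y).
\]
\item \textbf{Off-path Obedience:} for all $\hat\theta\ne\theta$,
\[
\mu_{\theta,\hat\theta}\in\argmax_{\nu\in\Delta(X)}\int_X\bigl[u\circ w_{\hat\theta}(x)-c_{\mu_{\theta,\hat\theta}}(\theta,x)\bigr]\,\nu(\de x).
\]
\item \textbf{Generalized Integral Monotonicity:} for all $\hat\theta\in\Theta$,
\[
\int_{\hat\theta}^{\theta}\bigl[-C'(t,\mu_t)+C'(t,\mu_{t,\hat\theta})\bigr]\de t\ge0.
\]
\end{enumerate}
\end{theorem}

Picture the schedule as a table with a row for each type and a column for each report. Items 2 and 3 say that every entry is a best response. Each column is then a truthful mechanism with a single contract. Item 1 is the formula of Lemma~\ref{L1} along the diagonal, and item 4 compares it with the same formula along a column.

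\section{Discussion and concluding remarks}\label{sec:disc}

Each assumption has one job. Assumption~\ref{A1} supplies the derivative in Lemma~\ref{L2}, and Assumption~\ref{A3} fills in the off-diagonal entries of the table. Assumption~\ref{A2} serves Lemma~\ref{L1}. There we use the continuity of $C'(\cdot,\mu)$, which CKK assume but \citet{MS} do not need. It makes the dominating function lower semicontinuous, so its local averages can be bounded below without a differentiation theorem.

There is a reason to state Assumption~\ref{A3} only for the contracts on offer. Suppose that $X$ is a nondegenerate interval and wages are unrestricted. Let $w(x)=-1/q$ at each rational with denominator $q\ge1$ in lowest terms, and $w(x)=-1$ elsewhere. If some type had a best response to $w$, then by Lemma~\ref{L2}(c) the function $k$ would attain a maximum at some $x_0$. But $w\to0>w(x_0)$ along distinct rationals tending to $x_0$, and $c_\mu(\theta,\cdot)$ is continuous, so $x_0$ is not a maximizer. In this case, therefore, existence for \emph{all} feasible contracts is incompatible with Assumption~\ref{A1}. The issue concerns only the wording of CKK's assumption, since their proof also uses just the offered contracts. The weaker version holds whenever those contracts are upper semicontinuous, as CKK's Lemma~1 shows.

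\appendix
\section{Main Proofs}\label{app}

\subsection{Proof of Lemma \ref{L1}}

Write $p_t(s)=-C'(s,\mu_t)$ and $p(t)=p_t(t)$. The function $b(s)=\sup_\nu|C'(s,\nu)|$ is lower semicontinuous, being a supremum of continuous functions. It is integrable because $b\le\bar b$ almost everywhere.\footnote{This is so even if the null set in Assumption~\ref{A2} depends on the distribution. For rational $q$, the set $\{b>q\}$ is the union of the open sets $\{|C'(\cdot,\nu)|>q\}$, hence of countably many of them. So $\bar b>q$ almost everywhere on it.} Define
\[
\Phi_\pm(\theta)=\int_{\underline\theta}^{\theta}b\ \pm\ V(\theta).
\]

\paragraph{Imitation.}
By \eqref{TT}, $V(s)-V(t)\ge C(t,\mu_t)-C(s,\mu_t)=\int_t^s p_t$. Taking $s=t+h$ and $s=t-h$ in $\Theta$, with $h>0$, gives
\[
\Phi_+(t+h)-\Phi_+(t)\ge\int_t^{t+h}(b+p_t),
\qquad
\Phi_-(t)-\Phi_-(t-h)\ge\int_{t-h}^{t}(b-p_t).
\]
The integrands are nonnegative, so $\Phi_+$ and $\Phi_-$ are nondecreasing. The integrands are also lower semicontinuous, so at every interior $t$,
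\begin{equation}\label{e1}
d_\pm(t):=\liminf_{n\to\infty}\frac{\Phi_\pm(t\pm1/n)-\Phi_\pm(t)}{\pm1/n}\ \ge\ b(t)\pm p(t).
\end{equation}

\paragraph{Averaging.}
Fix $\alpha<\beta$ in $\Theta$. For any nondecreasing $\Phi$ and $0<h<\beta-\alpha$,
\[
\int_\alpha^{\beta-h}\frac{\Phi(t+h)-\Phi(t)}{h}\de t
=\frac1h\int_{\beta-h}^{\beta}\Phi-\frac1h\int_{\alpha}^{\alpha+h}\Phi
\le\Phi(\beta)-\Phi(\alpha).
\]
The backward quotient has the same integral over $[\alpha+h,\beta]$. The quotients in \eqref{e1} are nonnegative and Borel, so Fatou's lemma yields
\begin{equation}\label{e2}
\int_\alpha^\beta d_\pm\le\Phi_\pm(\beta)-\Phi_\pm(\alpha)
=\int_\alpha^\beta b\ \pm\ \bigl[V(\beta)-V(\alpha)\bigr].
\end{equation}

\paragraph{Adding up.}
Sum over the two signs in \eqref{e1} and in \eqref{e2}. Both $p$ and $V$ cancel:
\[
2\int_\alpha^\beta b\ \le\ \int_\alpha^\beta(d_++d_-)\ \le\ 2\int_\alpha^\beta b\ <\ \infty.
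\]
Hence \eqref{e2} holds with equality, and \eqref{e1} holds with equality almost everywhere on $[\alpha,\beta]$. So $p=d_+-b$ almost everywhere, $p$ is integrable, and $\int_\alpha^\beta p=V(\beta)-V(\alpha)$. As an indefinite integral, $V$ is absolutely continuous. \qed

\subsection{Proof of Lemma \ref{L2}}

The derivative exists in all three cases, in case (a) by Assumption~\ref{A1} with $g=u\circ w$. For each $\nu$, the function $\varepsilon\mapsto U(\theta,w,(1-\varepsilon)\mu+\varepsilon\nu)$ is concave on $[0,1]$, with slope $\int k\de\nu-\int k\de\mu$ at $0$. It is maximized at $0$ exactly when this slope is nonpositive, so (a) and (b) are equivalent. Point masses in (b) give the inequality in (c), and a function that never exceeds its mean equals it almost surely. Integrating (c) against $\nu$ gives (b). \qed

\subsection{Proof of Theorem \ref{T}}

Item 3 is statement (b) of Lemma~\ref{L2}. Item 2 is statement (c), because $V(\theta)+C(\theta,\mu_\theta)=\int u\circ w_\theta\de\mu_\theta$. Together they say that every $\mu_{\theta,\hat\theta}$ is a best response of $\theta$ to $w_{\hat\theta}$. An incentive-compatible mechanism has such a schedule, by \eqref{IC} on the diagonal and Assumption~\ref{A3} off it. By Lemma~\ref{L1}, it also satisfies item 1 with $V$ absolutely continuous. It remains to show that, given items 1--3, \eqref{IC} is equivalent to item 4.

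Fix $\hat\theta$. The single-contract mechanism $\{w_{\hat\theta},\mu_{\theta,\hat\theta}\}_{\theta\in\Theta}$ recommends best responses, so it is truthful. It gives type $\hat\theta$ the payoff $V(\hat\theta)$. By Lemma~\ref{L1},
\[
\max_{\nu}U(\theta,w_{\hat\theta},\nu)=U(\theta,w_{\hat\theta},\mu_{\theta,\hat\theta})
=V(\hat\theta)-\int_{\hat\theta}^{\theta}C'(t,\mu_{t,\hat\theta})\de t.
\]
Item 1 gives $V(\theta)=V(\hat\theta)-\int_{\hat\theta}^{\theta}C'(t,\mu_t)\de t$. Subtracting,
\[
V(\theta)-\max_{\nu}U(\theta,w_{\hat\theta},\nu)
=\int_{\hat\theta}^{\theta}\bigl[-C'(t,\mu_t)+C'(t,\mu_{t,\hat\theta})\bigr]\de t.
\]
Nonnegativity of the left side for all $\theta,\hat\theta$ is \eqref{IC}, and nonnegativity of the right side is item 4. \qed

\end{document}
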